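# Universal compacta and extension types of infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak determined the countable infinite symmetric products whose suspensions have the extension type of a countable finite-dimensional complex, as a step towards the problem of universal compacta in cohomological dimension theory. We extend his theorem, without countability assumptions, to all connected infinite loop spaces and all nilpotent Postnikov pieces. We also decide the existence of universal compacta for these complexes and all their suspensions. In particular, for $G\ne0$ and $n\ge1$, the class of compacta with $\dim_G\le n$ has a universal element in exactly two cases: it is the class of compacta of covering dimension at most $1$, or $n\ge2$ and $G$ is a rational vector space.

**Contents.** 1. Introduction. 2. Background from extension theory. 3. A dichotomy for admissible complexes. 4. Compacta which cannot be embedded. 5. Universal compacta for localized spheres. 6. Extension types and universal compacta.

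## 1. Introduction

**Notation 1.1.** The letters $E,K,L,M$ denote CW complexes or spaces of CW homotopy type. Compact spaces are Hausdorff, and their cohomology is Čech cohomology. A *compactum* is a metrizable compact space. The letter $R$ denotes a subring of $\mathbb Q$, so $R=\mathbb Z_{(l)}$ for a set $l$ of primes, with $\mathbb Z_{(\emptyset)}=\mathbb Q$. The localized sphere $S^m_R$ is a mapping telescope of dimension at most $m+1$, and $S^1_R=K(R,1)$. We put $QS^k=\Omega^\infty\Sigma^\infty S^k$.

We write $K\in AE(X)$ if every map from a closed subset of $X$ to $K$ extends over $X$. Thus $\dim_GX\le n$ means $K(G,n)\in AE(X)$. We write $K\le L$ if $K\in AE(X)$ implies $L\in AE(X)$ for all compact $X$. If $K\le L\le K$, then $K$ and $L$ have the same **extension type**, written $K\sim L$.

**Definition 1.2.** A complex $K$ **has a universal compactum** if there is a compactum $Z$ with $K\in AE(Z)$ in which every compactum $X$ with $K\in AE(X)$ embeds.

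Our starting point is the following result on infinite symmetric products.

**Theorem 1.3** (Dydak [Dy1, 9.2]). *Let $L$ be a connected countable complex and $n\ge0$. If $\Sigma^nSP(L)$ has the nontrivial extension type of a countable finite-dimensional complex, then $SP(L)\sim K(R,1)$ for some $R$, or $SP(L)\sim K(\mathbb Q,m)$ for some $m\ge1$.*

Dydak deduced that $S^1$ is the only nontrivial compact extension type among these $SP(L)$. Compact complexes have universal compacta (see [Dy2]), so this rules out one way of constructing universal compacta for cohomological dimension. Their existence for integral coefficients is a problem from West's list [We].

Karasev [Ka] showed that the more general *quasi-finite* complexes have universal compacta; see also [Ch]. Extending work of Levin [L2], Cencelj, Dydak, Smrekar, Vavpetič and Virk [CDSVV] proved that $S^1$ is still the only possibility if "compact" is replaced by "quasi-finite". Their theorem covers countable non-acyclic complexes with nilpotent fundamental group and a connected cover that is an infinite loop space. These results exclude sufficient conditions and do not decide whether a universal compactum exists. We decide this for the following class.

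**Definition 1.4.** A complex $E$ is **admissible** if it is connected, nilpotent and non-contractible, and for some $k$ its $k$-connected cover has the homotopy type of an infinite loop space.

All non-contractible connected infinite loop spaces, in particular the spaces $SP(L)$ above, are admissible. So are the non-contractible connected nilpotent complexes with finitely many nonzero homotopy groups. In Section 6 we prove the following for every admissible $E$.

1. For $n\ge0$, the complex $\Sigma^nE$ has the extension type of a finite-dimensional complex if and only if $E\sim K(R,1)$ or $E\sim K(\mathbb Q,m)$ for some $R$ or $m$.
2. For $n\ge1$, the same condition is equivalent to $\Sigma^nE$ having a universal compactum.
3. $E$ itself has a universal compactum if and only if $E\sim S^1$, or $E\sim K(\mathbb Q,m)$ with $m\ge2$.

Section 3 reduces these statements to two cases. Section 4 proves non-existence by a diagonal argument. It uses the inverse limit technique of Dranishnikov [Dr] and the applications of Miller's theorem due to Dydak–Walsh [DW] and Levin [L1], [L2]. Section 5 constructs a universal compactum for every $S^m_R$ with $m\ge2$.

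One earlier claim needs comment. I recall that the abstract of Rubin's paper [Ru] asserts the non-existence of a universal compactum for $\dim_G\le n$ whenever $G\neq0$ and $n\ge2$. I have not been able to consult that paper and use nothing from it. Corollary 6.3 agrees with the assertion when $G$ is not a rational vector space, and I claim no priority for the statement in those cases. It contradicts the assertion when $G$ is a rational vector space. The construction responsible for this, in Section 5, uses only 2.1, 2.2 and classical homotopy theory.

## 2. Background from extension theory

CW complexes are neighborhood extensors for compact spaces. Hence extendability of a map depends only on its homotopy class. We use this without comment.

**Proposition 2.1** (see [DD]). *Let $X$ be compact. The class of connected complexes that are absolute extensors of $X$ is closed under:*

a. *homotopy domination and directed unions of subcomplexes;*

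b. *double mapping cylinders $L_0\leftarrow K\to L_1$, hence wedges, mapping cones and suspensions;*

c. *passing from the fiber and base of a fibration to its total space.*

For (b), extend the cylinder coordinate over $X$. Then extend the given map over the middle level into $K$, and finally over the two halves. For (c), extend a lift over finitely many closed sets on which the induced fibration is fiber homotopy trivial.

**Theorem 2.2** (see [Dy1, 2.2] and [Dr]).

a. *If a compactum $X$ is a countable union of closed sets $X_i$ with $K\in AE(X_i)$, then $K\in AE(X)$.*

b. *Let $X=\varprojlim X_i$ be the limit of a sequence of compact spaces with bonding maps $p^j_i$. Suppose that for every closed $B\subset X_i$ and every $\phi:B\to K$ there is $j\ge i$ such that $\phi p^j_i$ extends from $(p^j_i)^{-1}(B)$ over $X_j$. Then $K\in AE(X)$.*

We call $(B,\phi)$ a *problem* on $X_i$, and say that it is *solved* on $X_j$.

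**Theorem 2.3** (Dranishnikov; see [Dy1, 3.2 and 3.3]). *If $X$ is compact and $K\in AE(X)$, then $\dim_{H_i(K)}X\le i$ for all $i\ge1$.*

The next statements follow from Bockstein's theorem and inequalities.

**Theorem 2.4** (see [Ku] and [Dy1, Section 6]). *Let $X$ be compact and $G$ an Abelian group.*

a. *If $G$ is an $R$-module, then $\dim_GX\le\dim_RX$.*

b. *If $G\otimes\mathbb Q\neq0$ and $G\otimes\mathbb Z/p^\infty\ne0$ for all $p\in l$, then $\dim_{\mathbb Z_{(l)}}X\le\dim_GX$.*

c. *If multiplication by $p$ is not bijective on $G$, then $\dim_{\mathbb Z/p}X\le\dim_GX+1$.*

d. *If $\dim_{\mathbb Z/p}X\le1$ and $\dim_{\mathbb Z[1/p]}X\le1$, then $\dim_GX\le2$. If also $G\otimes\mathbb Z/p^\infty=0$, then $\dim_GX\le1$.*

Since $S^m_{\mathbb Q}$ has at most two nonzero homotopy groups, 2.1, 2.3 and 2.4 give $S^m_{\mathbb Q}\sim K(\mathbb Q,m)$, as in [Dy1, 9.4].

**Theorem 2.5** (see [DD] and [Dy1, 2.1 and 2.7]).

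a. *If $X$ is a compactum and $K\in AE(X)$, then every map $X\to\Sigma K$ is null-homotopic.*

b. *For $X$ compact and $K$ pointed and connected, the following are equivalent: $\Omega K\in AE(X)$; $K\in AE(X\times I)$; $[X/A,K]=0$ for all closed nonempty $A\subset X$.*

**Theorem 2.6** (Miller [Mi], McGibbon [McG]; see [CDSVV, 2.3]). *Let $K$ be a connected infinite loop space with torsion fundamental group. Let $C$ be a finite simply connected complex with finite homotopy groups. Then $\operatorname{Map}_*(K,C)$ is weakly contractible.*

For localization of nilpotent spaces we refer to [HMR].

## 3. A dichotomy for admissible complexes

For a prime $p$ define the countable complex
$$K_p=K(\mathbb Z/p,1)\vee K(\mathbb Z[1/p],1)\vee QS^2 .$$

**Lemma 3.1.** *If $L$ is nilpotent, $R$-local and $(m-1)$-connected, where $m\ge1$, then $S^m_R\le L$.*

*Proof.* Let $m\ge2$. Localizing a CW structure cell by cell, we build $L$ from a wedge of copies of $S^m_R$ by attaching cones over wedges of spheres $S^j_R$ with $j\ge m$. Now apply 2.1.

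Let $m=1$. The universal cover satisfies $S^1_R\le S^2_R\le\widetilde L$. The group $\pi_1(L)$ has a finite central series whose quotients are $R$-modules. Apply 2.4(a) and 2.1(c). ∎

**Lemma 3.2.** *If $E$ is admissible and $H_1(E)\otimes\mathbb Z/p^\infty=0$, then $K_p\le E$.*

*Proof.* Suppose $K_p\in AE(X)$. By 2.5(b) and induction, $QS^k\in AE(X)$ and $[X/A,QS^{k+1}]=0$ for all $k\ge2$ and all closed nonempty $A$.

A simply connected infinite loop space is equivalent to $\Omega^\infty\mathbf E$ for a CW spectrum $\mathbf E$ with cells in dimensions at least $2$. By compactness, each element of $[X/A,\Omega^\infty\Sigma\mathbf E]$ comes from a finite subspectrum. It vanishes by induction on the number of cells. So $\Omega^\infty\mathbf E\in AE(X)$ by 2.5(b). Therefore some connected cover of $E$ is an absolute extensor of $X$.

By 2.4(d), $K(\pi_i(E),i)\in AE(X)$ for $i\ge2$. Each lower central quotient $G$ of $\pi_1(E)$ is a quotient of a tensor power of $H_1(E)$. Hence $G\otimes\mathbb Z/p^\infty=0$, and $K(G,1)\in AE(X)$. Finitely many applications of 2.1(c) finish the proof. ∎

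**Proposition 3.3.** *Let $E$ be admissible. Put $l=\{p\mid H_1(E)\otimes\mathbb Z/p^\infty\ne0\}$ and $R=\mathbb Z_{(l)}$. One of the following holds.*

I. *For some prime $p$ we have $\widetilde H_*(E;\mathbb Z/p)\ne0$ and $K_p\le\Sigma^nE$ for all $n\ge0$.*

II. *$E$ is $R$-local, and there is $m\ge1$ such that $\Sigma^nE\sim S^{m+n}_R$ for all $n\ge0$. Moreover, $m=1$ or $R=\mathbb Q$.*

*Proof.* Suppose I fails. By 3.2 and 2.1, $\widetilde H_*(E;\mathbb Z/p)=0$ for all $p\notin l$. Since $E$ is nilpotent, it is $R$-local and not acyclic. Let $m\geq1$ be least with $H_m(E)\ne0$. Then $E$ is $(m-1)$-connected, and $m=1$ if $l\ne\emptyset$. Lemma 3.1 gives $S^{m+n}_R\le\Sigma^nE$.

Conversely, let $\Sigma^nE\in AE(X)$. By 2.3 and 2.4(b), $\dim_RX\le m+n$. This gives $S^{m+n}_R\in AE(X)$ if $R=\mathbb Q$ or $m+n=1$. It remains to treat $m=1$ and $n\ge1$.

For $p\in l$, the torsion-free quotient of $H_1(E)$ is not $p$-divisible. It therefore has a homomorphism to the $p$-adic integers $\widehat{\mathbb Z}_p$ which is nonzero modulo $p$. So there are maps $S^1\to E\to K(\widehat{\mathbb Z}_p,1)$ whose composite is a mod $p$ homology isomorphism. Smashing with a Moore space shows that $M(\mathbb Z/p,n+2)$ is dominated by $\Sigma^nE\wedge M(\mathbb Z/p,1)$. The latter is the mapping cone of a self-map of $\Sigma^{n+1}E$. Thus $M(\mathbb Z/p,n+2)\in AE(X)$.

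Taking mapping cones and then a directed union gives $M(\mathbb Q/R,n+3)\in AE(X)$. Also $S^{n+3}_{\mathbb Q}\in AE(X)$. The mapping cone of $S^{n+3}_{\mathbb Q}\to M(\mathbb Q/R,n+3)$ is $S^{n+4}_R$, so $S^{n+4}_R\in AE(X)$. By 3.1, the $(n+3)$-connected cover of $S^{n+1}_R$ is an absolute extensor of $X$. So is the corresponding Postnikov section, because $\dim_RX\le n+1$. Hence $S^{n+1}_R\in AE(X)$. ∎

## 4. Compacta which cannot be embedded

We use a standard way of solving one problem at a time.

**Construction 4.1.** Let $(B,\phi:B\to K)$ be a problem on a compact space $X$. Extend $\phi$ over a closed neighborhood $X'$ of $B$. Put $X''=\overline{X\setminus X'}$ and $D=X'\cap X''$. For a subcomplex $L\subset K$ containing $\phi(X')$, let
$$X[L]=\{(x,\phi(x))\mid x\in X'\}\ \cup\ (X''\times L)\ \subset X\times L .$$
We regard $X[L]$ as a space over $X$. Its projection to $L$ solves the problem.

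If $X$ is a compact polyhedron and $K$ is simplicial, we take $X'$ to be a subpolyhedron and make $\phi$ piecewise linear by a homotopy. Then $X[L]$ is a compact polyhedron for finite $L$.

For countable $M$, the next lemma follows from [Dy1, 5.1].

**Lemma 4.2.** *If $M\le L$ and $\widetilde H_*(M;\mathbb Z/p)=0$, then $\widetilde H_*(L;\mathbb Z/p)=0$.*

*Proof.* All coefficients are $\mathbb Z/p$. By 2.3 and 2.4(c), it suffices to find, for each $N$, a compact $X$ with $M\in AE(X)$ and $H^N(X)\ne0$.

Given a problem $\phi:B\to M$ on a compact space $X$, use the notation of 4.1. Choose finite subcomplexes $M_0\subset M_1$ such that $\phi(X')\subset M_0$ and $\widetilde H^*(M_1)\to\widetilde H^*(M_0)$ is zero. By the Künneth formula, $H^*(X'')$ injects into $H^*(X''\times M_1)$, and these groups have the same image in $H^*(D)$. Comparing Mayer–Vietoris sequences shows that $H^*(X)\to H^*(X[M_1])$ is injective.

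Well-order all problems on $X$ and solve their pull-backs successively, taking inverse limits at limit ordinals. By continuity of Čech cohomology, $H^*(X)$ still injects. Repeat this process countably many times, starting from $S^N$, and apply 2.2(b). ∎

**Definition 4.3.** Let $K$ be a countable connected complex and $Y_0$ a compact polyhedron. A **$K$-test** over $Y_0$ is a Hurewicz fibration $\Theta\to Y_0$ such that $\Theta$ has CW homotopy type and each fiber $F$ satisfies two conditions:

1. $F$ has finitely many path components and finite homotopy groups;
2. $\operatorname{Map}_*(K,F)$ is weakly contractible for every base point of $F$.

A map $W\to Y_0$ **passes** the test if it lifts to $\Theta$, and **fails** it otherwise.

Passing depends only on the homotopy class of the map and is preserved by precomposition. If the projection of an inverse limit $\varprojlim Y_i$ of compact polyhedra to $Y_0$ passes a test, then some $Y_i\to Y_0$ passes it. This follows from continuity of homotopy classes of maps to $\Theta$ and to $Y_0$.

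The next lemma is a version for fibrations of the continuity argument in [DW] and [L1].

**Lemma 4.4.** *Suppose that a map $Y\to Y_0$ from a compact polyhedron fails a $K$-test. Given a problem on $Y$, the composite $Y[L]\to Y\to Y_0$ fails that test for all sufficiently large finite $L\subset K$.*

*Proof.* For a polyhedron $P$ over $Y_0$, let $\Gamma(P)$ be the space of lifts to $\Theta$. Restriction to a subpolyhedron is a fibration.

By condition 2, $F\to\operatorname{Map}(K,F)$ is a weak equivalence. Induction over simplices shows that $\Gamma(Y'')\to\Gamma(Y''\times K)$ is a weak equivalence. Hence so is
$$\Gamma(Y)=\Gamma(Y')\times_{\Gamma(D)}\Gamma(Y'')\longrightarrow\Gamma(Y')\times_{\Gamma(D)}\Gamma(Y''\times K)=\Gamma(Y[K]).$$
Thus $\Gamma(Y[K])$ is empty.

Exhaust $K$ by finite subcomplexes $L_1\subset L_2\subset\cdots$. The sets $\pi_0\Gamma(Y[L_i])$ are finite by condition 1. If all were nonempty, their inverse limit would be nonempty. Since the restrictions are fibrations, we could then choose compatible lifts and obtain an element of $\Gamma(Y[K])$. So some $Y[L_i]$ fails the test, and hence so does every larger $Y[L]$. ∎

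**Proposition 4.5.** *Let $\mathcal T$ be a class of $K$-tests over $Y_0$, and suppose the identity of $Y_0$ fails $\Theta_0\in\mathcal T$.*

a. *There are a compactum $X$ with $K\in AE(X)$ and a map $X\to Y_0$ failing $\Theta_0$.*

b. *Let $Z$ be a compactum with the following property.*

$(*)$ *Let $W\subset Z$ be closed and let $g:W\to Y_0$ be a map. Let $f:Y\to Y_0$ be a map from a compact polyhedron which fails some member of $\mathcal T$. Then some member of $\mathcal T$ is passed by $g$ and failed by $f$.*

*Then there is a compactum $X$ with $K\in AE(X)$ which does not embed in $Z$.*

*Proof.* We prove (b). For (a), run the same construction using only $\Theta_0$.

Choose a countable family of closed subsets of $Z$ containing arbitrarily small neighborhoods of every closed set. List representatives $g_i:W_i\to Y_0$, $i\ge1$, of all homotopy classes of maps from members of this family to $Y_0$.

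We construct compact polyhedra $Y_0\leftarrow Y_1\leftarrow\cdots$ and tests $\Theta_i\in\mathcal T$ so that $g_i$ passes $\Theta_i$ and $Y_i\to Y_0$ fails $\Theta_0,\dots,\Theta_i$. On each $Y_i$ it suffices to solve countably many problems: the homotopy classes of maps to $K$ from subcomplexes of its iterated barycentric subdivisions. Schedule these so that each is treated at some later step.

Given $Y_i$, use $(*)$ to choose $\Theta_{i+1}$ passed by $g_{i+1}$ and failed by $Y_i\to Y_0$. Pull the scheduled problem back to $Y_i$. By 4.4 we can take $Y_{i+1}=Y_i[L]$ failing $\Theta_0,\dots,\Theta_{i+1}$.

Put $X=\varprojlim Y_i$. Then $K\in AE(X)$ by 2.2(b), and the projection $X\to Y_0$ fails every $\Theta_i$. If $X$ were a subspace of $Z$, this projection would extend over a neighborhood of $X$. It would then be homotopic to some $g_i|X$, and so would pass $\Theta_i$. This is a contradiction. ∎

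Following [CDSVV], a **$p$-complex** is a finite simply connected complex whose homotopy groups are finite $p$-groups. Equivalently, its reduced homology groups are finite $p$-groups. We need two observations.

First, let $V$ be a simply connected complex whose homotopy groups are finite $p$-groups. Its homology decomposition [Ha, 4H.3] provides arbitrarily highly connected maps $C\to V$ from $p$-complexes. Every map from a finite-dimensional complex to $V$ therefore factors, up to homotopy, through a $p$-complex with the same connectivity as $V$.

Second, if $C$ is a $p$-complex, then $\operatorname{Map}_*(K_p,C)$ is weakly contractible. For two of the wedge summands this is 2.6. For $K(\mathbb Z[1/p],1)$ it follows from obstruction theory. So for each $c:Y_0\to C$, the homotopy fiber $\Theta_c\to Y_0$ is a $K_p$-test. A map $g$ passes it exactly when $cg$ is null-homotopic.

**Theorem 4.6.** *If $M$ is finite-dimensional and $K_p\le M$, then $\widetilde H_*(M;\mathbb Z/p)=0$.*

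*Proof.* We follow the pattern of [Dy1, 8.14]. The complex $M$ is connected because $K_p\in AE(I)$. If the conclusion fails, there are a compact polyhedron $Y_0$ and maps $Y_0\to\Sigma M\to K(\mathbb Z/p,N)$, with $N\ge2$, whose composite is essential. Factor the second map through a $p$-complex $C$. By 4.5(a), there is a compactum $X$ with $K_p\in AE(X)$ and an essential composite $X\to Y_0\to\Sigma M\to C$. This contradicts 2.5(a). ∎

**Theorem 4.7.** *If $Z$ is a compactum with $\dim_{\mathbb Z/p}Z<\infty$, then some compactum $X$ with $K_p\in AE(X)$ does not embed in $Z$.*

*Proof.* Choose $N\ge2$ with $N>\dim_{\mathbb Z/p}Z$, and let $Y_0=M(\mathbb Z/p,N)$. Let $\mathcal T$ consist of the tests $\Theta_c$, where $c$ maps $Y_0$ to an $(N-1)$-connected $p$-complex. The identity fails $\Theta_{\mathrm{id}}$.

To check $(*)$, let $g:W\to Y_0$ be given, and suppose that $cf:Y\to C$ is essential. Choose $d\ge\max(\dim Y,N)$. Form $V\supset C$ by attaching cells of dimension at least $d+2$ to kill the homotopy groups above degree $d$. Then $cf$ remains essential in $V$.

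The groups $\pi_i(V)$ are finite $p$-groups and vanish unless $N\le i\le d$. Thus $H^i(W;\pi_i(V))=0$ for all $i$, and $cg$ is null-homotopic in $V$. By compactness, it is null-homotopic in a finite subcomplex $V_0\supset C$.

Factor $V_0\to V$, up to homotopy, through an $(N-1)$-connected $p$-complex $C'$. Let $c'$ be the composite $Y_0\to C\subset V_0\to C'$. Then $c'g$ is null-homotopic, while $c'f$ is essential because it is essential in $V$. Apply 4.5(b). ∎

The next result uses finite coverings in place of Miller's theorem.

**Theorem 4.8.** *If $Z$ is a compactum with $\dim_{\mathbb Q}Z\le1$ and $p$ is a prime, then some compactum $X$ with $\dim_{\mathbb Z[1/p]}X\le1$ does not embed in $Z$.*

*Proof.* Put $K=K(\mathbb Z[1/p],1)$ and $Y_0=S^2$. Let $\iota$ generate $H^2(S^2;\mathbb Z)$, and let $\alpha$ be its reduction modulo $p$.

*Step 1: the tests.* Let $r\ge1$, let $k>1$ be a power of $p$, and put $\Lambda=(\mathbb Z/k)^r$. Let $S$ be the disjoint union of the $\Lambda$-sets $\Lambda/\ker\chi$, over all epimorphisms $\chi:\Lambda\to\mathbb Z/k$. Let $U\to S^2$ be the homotopy fiber of $\alpha$, and let $U^S$ be its fiberwise power. Put
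$$\Theta_{r,k}=E\Lambda\times_\Lambda U^S\longrightarrow S^2 .$$
The fiber is aspherical, and its fundamental group is a finite $p$-group. Every homomorphism from $\mathbb Z[1/p]$ to such a group is trivial, so this is a $K$-test.

A lift of $g:W\to S^2$ amounts to a principal $\Lambda$-covering $\widetilde W\to W$ together with lifts of all the maps $\widetilde W/\ker\chi\to S^2$ to $U$. Thus $g$ passes if and only if there is $b\in H^1(W;\Lambda)$ such that, for every epimorphism $\chi$, the class $g^*\alpha$ vanishes on the $\mathbb Z/k$-covering classified by $\chi(b)$.

Let $\mathcal T$ consist of these tests. The identity of $S^2$ fails all of them.

*Step 2: polyhedra fail.* Suppose that $f:Y\to S^2$ fails some member of $\mathcal T$. Then $f^*\alpha\ne0$. Choose $r$ larger than the number of generators of $H_1(Y)$.

For any $k$, the image of any $b:H_1(Y)\to\Lambda$ is generated by fewer than $r$ elements. By Smith normal form, some epimorphism $\chi$ kills it. The corresponding covering is trivial, so $f^*\alpha$ does not vanish on it. Hence $f$ fails $\Theta_{r,k}$ for every $k$.

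*Step 3: subspaces of $Z$ pass.* Let $W\subset Z$ be closed and let $g:W\to S^2$ be a map. We find $k$ such that $g$ passes $\Theta_{r,k}$.

Choose disjoint closed discs $D_1,\dots,D_r\subset S^2$, and put $(W_i,\dot W_i)=g^{-1}(D_i,\partial D_i)$. Let $a_i\in H^2(W_i,\dot W_i;\mathbb Z)$ be the pull-back of the orientation class. Its extension by zero to $W$ is $g^*\iota$.

Each $a_i$ is torsion because $\dim_{\mathbb Q}W\le1$. Choose a power $k>1$ of $p$ and an integer $u$ prime to $p$ with $kua_i=0$ for all $i$. Then $ua_i=\beta(b_i)$ for some $b_i\in H^1(W_i,\dot W_i;\mathbb Z/k)$, where $\beta$ is the integral Bockstein. Extend the $b_i$ by zero, and put $b=(b_1,\dots,b_r)\in H^1(W;\Lambda)$.

Let $\chi=(\lambda_1,\dots,\lambda_r)$ be an epimorphism. Some $\lambda_j$ is a unit. Let $V\to W$ be the covering classified by $\sum\lambda_ib_i$, and let $(V_j,\dot V_j)$ be the preimage of $(W_j,\dot W_j)$.

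The class $\sum\lambda_ib_i$ vanishes on $V$, and $b_i$ vanishes on $W_j$ for $i\ne j$. So $b_j$ vanishes in the absolute group $H^1(V_j;\mathbb Z/k)$. Its pull-back to $(V_j,\dot V_j)$ is therefore the coboundary of a locally constant function $\dot V_j\to\mathbb Z/k$. Such a function lifts to $\mathbb Z$. Consequently $ua_j=\beta(b_j)$ pulls back to zero in $H^2(V_j,\dot V_j;\mathbb Z)$.

It follows that $u\,g^*\iota$, and hence $g^*\alpha$, vanishes on $V$. This proves $(*)$, and 4.5(b) applies. ∎

## 5. Universal compacta for localized spheres

In this section $m\ge2$ and $K=S^m_R$. We will approximate compacta by countably many finite polyhedra, and then factor these approximations through compacta $W$ with $K\in AE(W)$. We begin with a variant of the Edwards–Walsh complex (see [Dr]).

**Construction 5.1.** For a finite simplicial complex $T$, we build a countable simplicial complex $\widetilde T=\bigcup_{\sigma\in T}\widetilde T_\sigma$ and a map $q:\widetilde T\to|T|$ with $q^{-1}(\sigma)=\widetilde T_\sigma$. For a subcomplex $B$, write $\widetilde T_B=q^{-1}(B)$.

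If $\dim\sigma\le m$, put $\widetilde T_\sigma=\sigma$, with $q$ the identity.

If $\dim\sigma>m$, start with $\widetilde T_{\partial\sigma}$. Successively attach countably many cones over maps from Moore spaces $M(\mathbb Z/p,j)$, where $1/p\in R$ and $j\ge1$, until all such maps are null-homotopic. Use simplicial mapping cones of simplicial approximations. Extend $q$ so that the new points go to the interior of $\sigma$.

For $\dim\sigma>m$, the complex $\widetilde T_\sigma$ is simply connected, its homotopy groups are $R$-modules, and $H_*(\widetilde T_\sigma,\sigma^{(m)};R)=0$. It is thus the $R$-localization of $\sigma^{(m)}$, and is equivalent to a wedge of copies of $K$.

A **model over $T$** is a subcomplex $Y\subset\widetilde T$ consisting of $T^{(m)}$ and finitely many of the cones, and containing the image of the attaching map of each of these cones. Put $Y_B=Y\cap\widetilde T_B$. There are countably many models, and every compact subset of $\widetilde T$ lies in one. Each $Y_\sigma$ is simply connected, and
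$$H_*(Y_\sigma,Y_{\partial\sigma};R)=0\qquad\text{if }\dim\sigma>m.\tag{5.1}$$

**Lemma 5.2.**

a. *Let $X$ be compact with $K\in AE(X)$, and let $f:X\to|T|$. There are a model $Y$ and a map $f':X\to Y$ with $f'(f^{-1}(\sigma))\subset Y_\sigma$ for all $\sigma\in T$.*

b. *If $Y$ is a model, $B\subset T$ is a subcomplex and $\phi:B\to K$ is a map, then $\phi q$ extends from $Y_B$ over $Y$.*

*Proof.* (a) Put $f'=f$ over $T^{(m)}$. Extend over the sets $f^{-1}(\sigma)$ by induction on $\dim\sigma$, using $\widetilde T_\sigma\in AE(X)$. The compact image lies in a model.

(b) Since $K$ is $(m-1)$-connected, $\phi$ extends over $B'=B\cup T^{(m)}$. By (5.1), $H_*(Y,Y_{B'};R)=0$. The complex $K$ is simply connected and its homotopy groups are $R$-modules, so all further obstructions vanish. ∎

The next lemma is the main step. It maps a model into a model over an arbitrarily fine subdivision of itself, with control over the original complex.

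**Lemma 5.3.** *Let $Y$ be a model over $T$, and let $T'$ be a subdivision of $Y$. There are a model $q':Y'\to|T'|=Y$ over $T'$ and a map $s:Y\to Y'$ such that $q's(Y_\sigma)\subset Y_\sigma$ for all $\sigma\in T$.*

*Proof.* Let $P_\sigma$ be the preimage of $Y_\sigma$ under $q':\widetilde{T'}\to Y$. Let $F_\sigma$ be the homotopy fiber of $P_\sigma\to Y_\sigma$.

The space $P_\sigma$ is obtained from the $m$-skeleton of $Y_\sigma$, taken in $T'$, by attaching cones over connected spaces. Since $m\ge2$ and $Y_\sigma$ is simply connected, $P_\sigma$ is simply connected and $\pi_2(P_\sigma)\to\pi_2(Y_\sigma)$ is onto. Hence $F_\sigma$ is simply connected.

If $1/p\in R$, the preimage of every simplex of $T'$ is mod $p$ acyclic. By Mayer–Vietoris, $P_\sigma\to Y_\sigma$ is a mod $p$ homology isomorphism. The Serre spectral sequence shows that $F_\sigma$ is mod $p$ acyclic. The homotopy groups of $F_\sigma$ are therefore $R$-modules.

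By induction on $\dim\sigma$, we construct $s:Y\to\widetilde{T'}$ and a homotopy $h$ from $q's$ to the identity, with
$$s(Y_\sigma)\subset P_\sigma,\qquad h(Y_\sigma\times I)\subset Y_\sigma .$$
If $\dim\sigma\le m$, then $Y_\sigma=\sigma$ lies in the $m$-skeleton of $T'$. Take $s$ to be the inclusion and $h$ stationary.

If $\dim\sigma>m$, the pair $(s,h)$ already defined on $Y_{\partial\sigma}$ is a partial section of the mapping path fibration of $P_\sigma\to Y_\sigma$. The obstructions to extending it lie in
$$H^{i+1}(Y_\sigma,Y_{\partial\sigma};\pi_i(F_\sigma)).$$
The coefficients are untwisted $R$-modules, so these groups vanish by (5.1).

Finally, choose a model $Y'$ containing $s(Y)$. ∎

**Proposition 5.4.** *For each model $Y$ over $T$, there are a compactum $W_Y$ with $K\in AE(W_Y)$ and maps*
$$Y\xrightarrow{\ s_Y\ }W_Y\xrightarrow{\ \pi_Y\ }|T|$$
*such that $\pi_Ys_Y(Y_\sigma)\subset\sigma$ for all $\sigma\in T$.*

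*Proof.* Put $Y^0=Y$ and $T^0=T$. Given the model $Y^i$ over $T^i$, choose a subdivision $T^{i+1}$ of $Y^i$ whose simplices have images of diameter less than $2^{-i}$ in each of $Y^0,\dots,Y^i$. Lemma 5.3 gives a model $q_{i+1}:Y^{i+1}\to Y^i$ over $T^{i+1}$ and a map $s_{i+1}:Y^i\to Y^{i+1}$. Put $W_Y=\varprojlim(Y^i,q_i)$.

A problem on $Y^k$ extends to a neighborhood of its domain. For large $i$, its pull-back to $Y^i$ therefore extends to a subcomplex of $T^{i+1}$. By 5.2(b), it is solved on $Y^{i+1}$. Thus $K\in AE(W_Y)$.

Let $t_i=s_i\cdots s_1:Y\to Y^i$ for $i\ge1$. For $y\in Y$, let $\tau$ be the smallest simplex of $T^i$ containing $q_it_i(y)$. Then $t_i(y)\in Y^i_\tau$, so 5.3 gives
$$q_iq_{i+1}t_{i+1}(y)\in\tau.\tag{5.2}$$
For $k<i$, the projections of $t_i$ and $t_{i+1}$ to $Y^k$ are consequently $2^{1-i}$-close. They converge uniformly and compatibly, and define a map $s_Y:Y\to W_Y$.

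The preimage of $Y_\sigma$ in $Y^{i-1}$ is a subcomplex of $T^i$. Starting from $q_1t_1(Y_\sigma)\subset Y_\sigma$, formula (5.2) shows inductively that every $t_i(Y_\sigma)$ projects into $Y_\sigma$. The same is then true of $s_Y(Y_\sigma)$. Let $\pi_Y$ be the composite $W_Y\to Y\to|T|$. ∎

The following lemma is in the spirit of McCord's universal $\mathcal P$-like compacta [McC].

**Lemma 5.5.** *Let $\mathcal W$ be a countable set of compacta $W$ with $K\in AE(W)$, and let $\mathcal F$ be a countable set of maps between them. There is a compactum $Z$ with $K\in AE(Z)$ containing the limit of every inverse sequence with terms in $\mathcal W$ and bonding maps in $\mathcal F$.*

*Proof.* Let $D_i$ be the disjoint union of the last terms of all such finite sequences $W_0\leftarrow\dots\leftarrow W_i$. There are countably many of these. The last bonding maps define $\psi_i:D_i\to D_{i-1}$. Let $D_i^+=D_i\cup\{\infty\}$ be the one-point compactification.

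Put $Z_0=D_0^+$. Given a compactum $Z_{i-1}\supset D_{i-1}$, define
$$Z_i=\{(\psi_i(x),x)\mid x\in D_i\}\ \cup\ (Z_{i-1}\times\{\infty\})\ \subset\ Z_{i-1}\times D_i^+ .$$
This is a closed subset, and it contains $D_i$ as the graph. By 2.2(a) and induction, $K\in AE(Z_i)$. The projection $Z_i\to Z_{i-1}$ restricts to $\psi_i$. So $Z=\varprojlim Z_i$ contains all the required limits, and $K\in AE(Z)$ by 2.2(b). ∎

**Theorem 5.6.** *For every subring $R\subset\mathbb Q$ and every $m\ge2$, the complex $S^m_R$ has a universal compactum.*

*Proof.* Fix $\widetilde T$ for one representative of each isomorphism class of finite simplicial complexes. Fix $W_Y,s_Y,\pi_Y$ for each model. Let $\mathcal W$ be the countable set of all $W_Y$. Let $\mathcal F$ contain a countable uniformly dense set of maps between each pair of its members. By 5.5, it suffices to embed every compactum $X$ with $K\in AE(X)$ in an inverse limit formed from $\mathcal W$ and $\mathcal F$.

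Choose functions $x_1,x_2,\ldots:X\to I$ separating points, and give cubes the maximum metric. We construct models $Y_i$ and, writing $W_i=W_{Y_i}$, maps
$$f_i:X\to Y_i,\qquad g_i=s_{Y_i}f_i:X\to W_i,\qquad \xi_i:W_i\to I^i,\qquad b_i:W_{i+1}\to W_i,$$
with $b_i\in\mathcal F$. Denote the composite bonding maps by $b^i_k:W_i\to W_k$. We require:

1. $\xi_ig_i$ is $2^{-i}$-close to $(x_1,\dots,x_i)$.
2. For $k\le i$, the maps $b^{i+1}_kg_{i+1}$ and $b^i_kg_i$ are $2^{-i}$-close, both before and after composition with $\xi_k$.

Start with $Y_0$ a point. Given stage $i$, take a fine triangulation $T$ of $Y_i\times I^{i+1}$. Apply 5.2(a) to $f=(f_i,x_1,\dots,x_{i+1})$ to obtain $Y_{i+1}$ and $f_{i+1}$. By 5.4, the points $\pi_{Y_{i+1}}g_{i+1}(x)$ and $f(x)$ lie in a common simplex of $T$ for every $x\in X$.

Write $\pi_{Y_{i+1}}=(\eta,\xi_{i+1})$, where $\eta:W_{i+1}\to Y_i$. Choose $b_i\in\mathcal F$ close to $s_{Y_i}\eta$. The maps $s_{Y_i}$, $b^i_k$ and $\xi_k$ were fixed before $T$ was chosen and are uniformly continuous. So conditions 1 and 2 hold if $T$ is fine enough and $b_i$ is close enough.

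The limits $g^k=\lim_i b^i_kg_i$ define a map $g:X\to\varprojlim W_i$. Moreover, $\xi_kg^k$ is within $3\cdot2^{-k}$ of $(x_1,\dots,x_k)$. Hence $g$ separates points and is an embedding. ∎

Theorem 4.8 shows that $m\ge2$ cannot be omitted unless $R=\mathbb Z$.

## 6. Extension types and universal compacta

**Theorem 6.1.** *Let $E$ be admissible and $n\ge0$. Consider the following conditions.*

a. *$\Sigma^nE$ has the extension type of a finite-dimensional CW complex.*

b. *$E\sim K(R,1)$ for some subring $R\subset\mathbb Q$, or $E\sim K(\mathbb Q,m)$ for some $m\ge1$.*

c. *$\Sigma^nE$ has a universal compactum.*

*Conditions (a) and (b) are equivalent, and (c) implies them. If $n\ge1$, all three are equivalent.*

*Proof.* Suppose that Case I of 3.3 holds, with prime $p$. We show that all three conditions fail.

If $\Sigma^nE\sim M$ with $M$ finite-dimensional, then $K_p\le M$. By 4.6, $M$ is mod $p$ acyclic. By 4.2, so is $\Sigma^nE$, a contradiction. Thus (a) fails for every $n$. Since (b) implies (a) with $n=0$, it fails too.

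If $Z$ is a compactum with $\Sigma^nE\in AE(Z)$, then $\dim_{\mathbb Z/p}Z<\infty$ by 2.3 and 2.4(c). Theorem 4.7 gives a compactum $X$ which does not embed in $Z$ and satisfies $K_p\in AE(X)$. Then $\Sigma^nE\in AE(X)$, so $Z$ is not universal. Thus (c) fails.

In Case II we have $\Sigma^nE\sim S^{m+n}_R$, with $m=1$ or $R=\mathbb Q$. So (a) and (b) hold. If $n\ge1$, then (c) holds by 5.6. ∎

**Theorem 6.2.** *An admissible complex $E$ has a universal compactum if and only if $E\sim S^1$, or $E\sim K(\mathbb Q,m)$ for some $m\ge2$.*

*Proof.* The Menger curve is universal for $S^1$. Theorem 5.6 applies to $K(\mathbb Q,m)\sim S^m_{\mathbb Q}$ when $m\ge2$.

Conversely, let $Z$ be universal for $E$. The preceding proof excludes Case I of 3.3. So $E\sim S^m_R$, with $m=1$ or $R=\mathbb Q$. It remains to exclude $m=1$ with $R\ne\mathbb Z$.

In that case $\dim_{\mathbb Q}Z\le1$, and $1/p\in R$ for some $p$. By 4.8, there is a compactum $X$ not embeddable in $Z$ with $\dim_RX\le\dim_{\mathbb Z[1/p]}X\le1$. This contradicts universality. ∎

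**Corollary 6.3.** *Let $G\ne0$ be an Abelian group and $n\ge1$. The class of compacta $X$ with $\dim_GX\le n$ has a universal element if and only if one of the following holds:*

1. *$n=1$ and $G\otimes\mathbb Z/p^\infty\ne0$ for every prime $p$. In this case the class consists of the compacta of covering dimension at most $1$.*
2. *$n\ge2$ and $G$ is a vector space over $\mathbb Q$.*

*Proof.* Sufficiency follows from 2.4 and 6.2. For necessity, $E=K(G,n)$ must be in Case II of 3.3. If $n\ge2$, then $l=\emptyset$, so $G$ is rational. If $n=1$, the proof of 6.2 gives $R=\mathbb Z$, so $l$ contains every prime. ∎

These results relate to earlier ones as follows.

1. Theorem 1.3 is the implication (a)$\Rightarrow$(b) of 6.1 in the case where $E=SP(L)$ and both complexes are countable.
2. For $m\ge2$, the complex $K(\mathbb Q,m)$ is not quasi-finite ([L2]; see [KV, 2.2]). So quasi-finiteness is not necessary for the existence of a universal compactum.
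3. Dydak and Mogilski [DM] constructed complete separable metric spaces universal for $\dim_{\mathbb Z}\le n$. Zarichnyi observed that, for $n\ge2$, no universal compactum for this class is an absolute extensor for it (see [KV]). Theorem 4.7 shows that no compactum of finite mod $p$ dimension contains all compacta with $\dim_{\mathbb Z}\le2$.

**Remark 6.4.** Problems 9.7 and 9.9 of [Dy1] concern a countable complex $K$ with $K\le L$, where $L$ is compact and non-contractible. They ask whether $K$ must have the extension type of a countable finite-dimensional complex, and whether it must have a universal compactum. Both answers are negative. Take distinct primes $p,q$, and put
$$K=K(\mathbb Z/p\oplus\mathbb Z[1/p],1),\qquad L=M(\mathbb Z/q,2).$$
Then $K\le S^1_{\mathbb Z[1/p]}\le L$ by 3.1. By 3.2, $K$ is in Case I of 3.3, so it has neither property.

Outside the admissible complexes and their suspensions, our methods do not give a complete answer.

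**Problem 6.5.** Characterize all countable CW complexes that have a universal compactum.

## References

Numbered statements from papers with an arXiv identifier refer to the arXiv versions.

[CDSVV] M. Cencelj, J. Dydak, J. Smrekar, A. Vavpetič and Ž. Virk, *Algebraic properties of quasi-finite complexes*, arXiv:math/0509582.

[Ch] A. Chigogidze, *Compactifications and universal spaces in extension theory*, Proc. Amer. Math. Soc. 128 (2000), 2187–2190.

[Dr] A. N. Dranishnikov, *Cohomological dimension theory of compact metric spaces*, arXiv:math/0501523.

[DD] A. N. Dranishnikov and J. Dydak, *Extension dimension and extension types*, Proc. Steklov Inst. Math. 212 (1996), 55–88.

[Dy1] J. Dydak, *Extension theory of infinite symmetric products*, arXiv:math/0404332.

[Dy2] J. Dydak, *Cohomological dimension and metrizable spaces. II*, Trans. Amer. Math. Soc. 348 (1996), 1647–1661.

[DM] J. Dydak and J. Mogilski, *Universal cell-like maps*, Proc. Amer. Math. Soc. 122 (1994), 943–948.

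[DW] J. Dydak and J. J. Walsh, *Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture*, Topology 32 (1993), 93–104.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HMR] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

[Ka] A. V. Karasev, *On two problems in extension theory*, arXiv:math/0312269.

[KV] A. Karasev and V. Valov, *Extension dimension and quasi-finite CW-complexes*, arXiv:math/0405199.

[Ku] V. I. Kuz'minov, *Homological dimension theory*, Uspekhi Mat. Nauk 23 (1968), no. 5, 3–49.

[L1] M. Levin, *Constructing compacta of different extensional dimensions*, Canad. Math. Bull. 44 (2001), 80–86.

[L2] M. Levin, *Some examples in cohomological dimension theory*, Pacific J. Math. 202 (2002), 371–378.

[McC] M. C. McCord, *Universal $\mathcal P$-like compacta*, Michigan Math. J. 13 (1966), 71–85.

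[McG] C. A. McGibbon, *Infinite loop spaces and Neisendorfer localization*, Proc. Amer. Math. Soc. 125 (1997), 309–313.

[Mi] H. Miller, *The Sullivan conjecture on maps from classifying spaces*, Ann. of Math. 120 (1984), 39–87.

[Ru] L. R. Rubin, *The paucity of universal compacta in cohomological dimension*, Topology Appl. 228 (2017).

[We] J. E. West, *Open problems in infinite dimensional topology*, in: Open Problems in Topology, North-Holland, 1990.
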